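\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hH}{\widehat H}
\newcommand{\hs}{\widehat\sigma}

\title{A finite-sample Wilks theorem for the Hirsch index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hirsch index ($h$-index) is mainly used to compare scholars. The existing methods for such comparisons are asymptotic, and they require the citation counts of each scholar to follow a common, locally regular law.

We assume only that the counts are independent. For a profile statistic given in closed form, we determine the exact worst case over all sample sizes and all laws. This yields a homogeneity test for $k$ scholars at every level, and confidence intervals for every coordinatewise monotone function of $k$ theoretical $h$-indexes at every confidence level of at least $95\%$. For the difference of two indexes, guaranteed $95\%$ coverage is obtained by raising the Normal quantile $1.96$ to $2.0604$, and no smaller constant suffices.

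The proofs rest on a non-asymptotic Gaussian coupling and on an isoperimetric inequality whose extremal set is an orthant. The intervals carry over to medians of arbitrary populations. For two scholars with joint papers, the same constant is valid in large samples, uniformly over the laws.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G15; secondary 62G10, 60E15.\\
\emph{Keywords.} Hirsch index, finite-sample inference, Wilks theorem, Gaussian isoperimetry, Behrens--Fisher problem.

\section{Introduction}

Hirsch (2005) proposed to summarize the output of a scholar by the largest integer $h$ such that $h$ of his or her papers have at least $h$ citations each. The index is now used to compare individuals, journals and institutions. Since citation counts are subject to chance, its users need to know whether an observed difference exceeds what chance would produce.

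Gl\"anzel (2006) treated citation counts as random variables. Beirlant and Einmahl (2010) regarded the empirical $h$-index as an estimator of a theoretical one, and proved its asymptotic normality for continuous laws. Pratelli \emph{et al.} (2012) covered integer-valued counts, found a nonparametric variance estimator and derived a Wald test for two scholars. They left simultaneous set estimation and homogeneity testing for $k$ scholars as open issues. Baccini \emph{et al.} (2012) then gave \v Sid\'ak-type intervals for pairwise differences. These are all large-sample procedures. They require that the papers of a scholar share one citation law and that this law be regular near the index. In practice a scholar seldom has more than a few hundred papers, and these differ widely in age and subject.

For a single scholar, a sign-test argument avoids such assumptions. A comparison involves nuisance parameters, and the difficulty is that of the nonparametric Behrens--Fisher problem for medians. For two unrelated laws, the methods of Price and Bonett (2002), Chung and Romano (2013) and Goldman and Kaplan (2018) are justified asymptotically, under smoothness conditions. Miller (2024) profiles a binomial likelihood and appeals to the theorem of Wilks (1938), which gives the critical value $1.96$ at the $95\%$ level. Finite-sample guarantees are usually obtained by projecting a joint confidence region (see \emph{e.g.} Chernozhukov \emph{et al.}, 2009), which for two samples corresponds to the value $2.45$. In Gaussian models, Andrews and Mikusheva (2016) interpolate between these two calibrations by bounding the curvature of the null hypothesis. No such bound is available for arbitrary laws.

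We find the calibration that is needed when only independence is assumed. For a profile statistic of the kind considered by Miller, the worst case over all sample sizes and all laws is the value of a Gaussian extremal problem. We solve this problem for the homogeneity hypothesis and for monotone functions of $k$ indexes. The resulting critical value for a difference is $2.06$, about $5\%$ above the Normal one. To our knowledge these bounds are new for medians as well, even in their asymptotic form. We also show that joint papers of two scholars do not invalidate the constant in large samples. Finally, we report some numerical values. The proofs are collected in the Appendix.

\section{Definitions and preliminary results}

Consider first one scholar, whose $n$ papers have independent citation counts $X_1,\ldots,X_n$ with values in $\N=\{0,1,\ldots\}$. Their laws are arbitrary and may all be different. Put
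\[
C(j)=\#\{i:X_i\ge j\},\qquad m(j)=E[C(j)].
\]
The theoretical and the empirical $h$-index are
\begin{equation}
h=\max\{j\in\N:m(j)\ge j\},\qquad \hH=\max\{j\in\N:C(j)\ge j\}.
\end{equation}
For identically distributed counts these are the definitions of Pratelli \emph{et al.} (2012).

The equality $h=j$ means that $m(j)\ge j$ and $m(j+1)<j+1$. We therefore measure the disagreement between the data and the value $j$ by
\begin{equation}\label{eq:d}
d(j)=\max\{0,\;j-1-C(j),\;C(j+1)-j-2\},
\end{equation}
which includes a continuity correction of one paper. Note that $d(\hH)=0$.

To standardize $d$, define the nondecreasing concave function
\[
V(y)=\begin{cases}y\,(1-y/(n+1)),&0\le y\le (n+1)/2,\\ (n+1)/4,&y>(n+1)/2.\end{cases}
\]
Fix $\lambda\in[1,\infty]$ before seeing the counts, and put
\begin{equation}\label{eq:scale}
\hs^2=V\Big(\big(\sqrt{\hH+1}+2\lambda\big)^2\Big),\qquad \varepsilon=2e^{-\lambda^2}.
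\end{equation}
The simplest choice is $\lambda=\infty$, for which $\hs^2=(n+1)/4$ and $\varepsilon=0$. It suits individual scholars, whose index is often a sizable fraction of $n$. A finite $\lambda$ is preferable when $h$ is much smaller than $n$.

Now consider $k$ scholars, marked by a subscript $a=1,\ldots,k$, and write $\mathbf h=(h_1,\ldots,h_k)$. Except in Theorem \ref{thm:joint}, the scholars have no papers in common and all counts are independent. For $t\in\N^k$ let
\begin{equation}
Q(t)=\sum_{a=1}^k\frac{d_a(t_a)^2}{\hs_a^2}.
\end{equation}
We call $f:\N^k\to\R$ \emph{monotone} if it is nondecreasing in some of its arguments and nonincreasing in the others. Examples are the difference of two indexes, the difference between the mean indexes of two departments, the largest index in a group and the rank of a given scholar. For $c>0$, our interval for $f(\mathbf h)$ is
\begin{equation}\label{eq:J}
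J_f(c)=\Big[\min_{Q(t)\le c^2}f(t),\ \max_{Q(t)\le c^2}f(t)\Big].
\end{equation}
The set $\{Q\le c^2\}$ is finite and contains $(\hH_1,\ldots,\hH_k)$. Our statistic for the hypothesis $h_1=\cdots=h_k$ is
\begin{equation}
\Lambda=\min_{j\in\N}Q(j,\ldots,j).
\end{equation}

Let $\phi$, $\Phi$ and $G=1-\Phi$ be the standard Normal density, distribution function and survival function. Let $\mathbf Z=(Z_1,\ldots,Z_k)$ have the standard Gaussian law $\gamma$. We write $|x|$ for the Euclidean norm, $\B(x,c)$ for the closed ball, and $x_+,x_-$ for the coordinatewise positive and negative parts. The two reference quantities are
\begin{equation}\label{eq:ref}
\alpha_k(c)=P(|\mathbf Z_+|>c)+G(c)^k,\qquad W_k=|\mathbf Z|^2-\max(0,Z_1,Z_2)^2\quad(k\ge2).
\end{equation}
Conditioning on the signs of the coordinates gives
\[
P(|\mathbf Z_+|>c)=2^{-k}\sum_{l=1}^k\binom kl P(\chi_l^2>c^2),
\]
the chi-bar-square tail of one-sided testing (Kud\^o, 1963). In particular, $\alpha_1(c)=2G(c)$ and
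\begin{equation}\label{eq:a2}
\alpha_2(c)=P(W_2>c^2)=G(c)+G(c)^2+\tfrac14e^{-c^2/2}.
\end{equation}

\section{Small-sample reduction to a Gaussian problem}

The first result shows that one Normal variable controls the whole curve $j\mapsto C(j)-j$, at every sample size. The unknown laws enter only through an independent monotone sequence.

\begin{thm}\label{thm:coupling}
The counts of a scholar can be realized on a probability space carrying an event $\Omega$ of probability $1-\varepsilon$, a variable $Z$ and a random nondecreasing sequence $(\zeta_j)_{j\in\N}$ in $[-\infty,\infty]$, with the following properties. Given $\Omega$, the variable $Z$ is standard Normal and independent of $(\zeta_j)$. Moreover,
\[
\zeta_0=-\infty,\qquad \zeta_h\le0\le\zeta_{h+1},\qquad \zeta_{n+1}=\infty,
\]
and on $\Omega$, for all $j\in\N$,
\begin{equation}\label{eq:coupling}
-1-\hs\,(\zeta_j-Z)_+\ \le\ C(j)-j\ \le\ 1+\hs\,(Z-\zeta_j)_+.
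\end{equation}
\end{thm}

By \eqref{eq:d} and \eqref{eq:coupling}, on $\Omega$ we have
\begin{equation}\label{eq:cell}
d(j)\le\hs\,|Z-z|\qquad\text{for every real }z\in[\zeta_j,\zeta_{j+1}].
\end{equation}
Thus the minimum of $Q$ over a true null hypothesis is at most the squared distance from $\mathbf Z$ to an independent random set containing the origin. This set is the null hypothesis after a monotone distortion of each axis. The theorem of Wilks corresponds to linear distortions, whereas we need the least favourable ones.

A set $A\subset\R^k$ is \emph{increasing} if $x\in A$ and $y\ge x$ coordinatewise imply $y\in A$. Decreasing sets are defined similarly. Such sets are Lebesgue measurable.

\begin{thm}\label{thm:orthant}
Let $c>0$, and assume $c\ge2.3$ if $k\ge3$. Let $A\subset\{x:|x_+|>c\}$ be increasing and $B\subset\{x:|x_-|>c\}$ be decreasing. If $|x-y|>2c$ for all $x\in A$ and $y\in B$, then
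\[
\gamma(A)+\gamma(B)\le\alpha_k(c).
\]
Equality holds for $A=(c,\infty)^k$ and $B=\{x:|x_-|>c\}$.
\end{thm}

Geometrically, among increasing sets with the origin on their boundary, the orthant minimizes the Gaussian measure of the $c$-neighbourhood of the boundary.

The homogeneity hypothesis leads to curves. A \emph{monotone curve} is the range of a continuous map $g:\R\to\R^k$ with nondecreasing coordinates, such that $g(0)=0$ and $|g(u)|\to\infty$ as $|u|\to\infty$.

\begin{thm}\label{thm:curve}
Let $\Gamma\subset\R^k$ be a monotone curve, $k\ge2$.

{\rm (i)} For every $c>0$, $P(\dist(\mathbf Z,\Gamma)>c)\le P(W_k>c^2)$.

{\rm (ii)} Let $k=2$ and $c\ge1$. If $\mathbf Z'$ is a centred Gaussian vector with variances at most $1$ and nonnegative covariance, then $P(\dist(\mathbf Z',\Gamma)>c)\le\alpha_2(c)$.
\end{thm}

\section{Set estimation and homogeneity testing}

The next two theorems are the main results. They hold for all $n_1,\ldots,n_k$ and all citation laws.

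\begin{thm}\label{thm:main}
Let $f$ be monotone and $c>0$, with $c\ge2.3$ if $k\ge3$. Then
\[
P\big(f(\mathbf h)\in J_f(c)\big)\ge(1-\varepsilon)^k\,\big(1-\alpha_k(c)\big).
\]
\end{thm}

Since $\alpha_k(2.3)>0.053$ for $k\ge3$, the restriction on $c$ is satisfied at every confidence level of at least $95\%$. We do not know whether it can be removed.

\begin{thm}\label{thm:hom}
If $k\ge2$ and $h_1=\cdots=h_k$, then for every $c>0$
\[
P(\Lambda\le c^2)\ge(1-\varepsilon)^k\,P(W_k\le c^2).
\]
In particular, for $\lambda=\infty$ the statistic $\Lambda$ is stochastically dominated by $W_k$.
\end{thm}

The classical limit $\chi^2_{k-1}$ is the law of $|\mathbf Z|^2-\max(Z_1,-Z_1)^2$. Dropping all regularity assumptions therefore amounts to replacing $-Z_1$ by an independent variable and truncating the maximum at zero.

From \eqref{eq:a2} one finds $\alpha_2(2.061)<0.05$, so Theorem \ref{thm:main} gives the following rule for two scholars.

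\begin{cor}\label{cor:two}
With probability at least $0.95$, the difference $h_1-h_2$ lies between the smallest and the largest value of $t_1-t_2$ subject to
\[
\frac{4\,d_1(t_1)^2}{n_1+1}+\frac{4\,d_2(t_2)^2}{n_2+1}\le 2.061^2.
\]
\end{cor}

The same argument applies to the nonparametric Behrens--Fisher problem. It needs no continuity, no symmetry and no relation between the populations.

\begin{cor}\label{cor:med}
Consider $k$ samples of mutually independent real variables $X_{a,i}$, and let $\mu_a$ be any median of the average law of sample $a$. For real $t$ put
\[
d_a(t)=\Big(\max\big(\#\{i:X_{a,i}<t\},\#\{i:X_{a,i}>t\}\big)-\lceil n_a/2\rceil-1\Big)_+,
\]
and let $\hs_a^2=(n_a+1)/4$. For monotone $f:\R^k\to\R$, define $J_f(c)$ as in \eqref{eq:J}, with infimum and supremum over $t\in\R^k$. Then, for $c$ as in Theorem \ref{thm:main}, $J_f(c)$ contains $f(\mu_1,\ldots,\mu_k)$ with probability at least $1-\alpha_k(c)$.
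\end{cor}

The constants in Theorems \ref{thm:main} and \ref{thm:hom} cannot be improved for these statistics, even when the papers of each scholar are identically distributed.

\begin{thm}\label{thm:sharp}
Let $f(t)=\sum_aw_at_a$ with all $w_a\ne0$, and let $c>0$. There is a sequence of models, with identically distributed counts for each scholar, along which
\[
\liminf P\big(f(\mathbf h)\notin J_f(c)\big)\ge\alpha_k(c).
\]
For $k\ge2$ there is also such a sequence with $h_1=\cdots=h_k$ along which $\Lambda\overset{d}{\longrightarrow}W_k$.
\end{thm}

Hence, for $\lambda=\infty$ and $c$ as in the respective theorems, the suprema of the two error probabilities over all sample sizes and laws are exactly $\alpha_k(c)$ and $P(W_k>c^2)$.

Next we compare $J_f(c)$ with the Wald interval in the setting of Pratelli \emph{et al.} (2012). There the counts of each scholar have a fixed probability function $\psi$ with unbounded support, and their condition (4.6) requires that
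\begin{equation}\label{eq:reg}
\lim_{l\to\infty}\ \sup_{|j-l|\le L\sqrt l}\left|\frac{\psi(j)}{\psi(l)}-1\right|=0\qquad\text{for every }L>0.
\end{equation}
They obtain $s^2=h/(1+n\psi(h))^2$ as the large-sample variance of $\hH$.

\begin{thm}\label{thm:length}
Assume \eqref{eq:reg} for each scholar. Let all $n_a\to\infty$, and let $\lambda\to\infty$ with $\lambda^2=o(\min_ah_a)$. For $f(t)=\sum_aw_at_a$, the endpoints of $J_f(c)$ are
\[
\sum_aw_a\hH_a\ \pm\ \big(c+o_P(1)\big)\Big(\sum_aw_a^2s_a^2\Big)^{1/2}.
\]
\end{thm}

Since $\varepsilon\to0$, the guaranteed $95\%$ interval for $h_1-h_2$ is asymptotically $5.1\%$ longer than the Wald interval in the setting for which the latter was designed.

Finally, scholars who are compared are often coauthors. For this case we obtain a large-sample statement only, but it is uniform over the laws and over the set of joint papers.

\begin{thm}\label{thm:joint}
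Let two scholars have an arbitrary set of joint papers, the counts of distinct papers being independent. Let $f(t)=t_1-t_2$ and $c>1$. Along every sequence of models with $\min(h_1,h_2)\to\infty$, and for every choice of $\lambda$,
\[
\limsup P\big(h_1-h_2\notin J_f(c)\big)\le\alpha_2(c).
\]
\end{thm}

\section{Some numerical values and examples}

Table I gives the solution of $\alpha_k(c)=\alpha$ together with two cruder calibrations. The first treats the two endpoints of \eqref{eq:J} separately and solves $2P(|\mathbf Z_+|>c)=\alpha$. The second is the projection value, which solves $P(\chi_k^2>c^2)=\alpha$. By \eqref{eq:ref}, the second endpoint adds only $G(c)^k$ to the worst-case error of the first.

\begin{center}
\begin{tabular}{c|ccc|ccc}
\multicolumn{7}{c}{\textbf{Table I.} Critical values for a monotone function of $k$ indexes.}\\
\hline
&\multicolumn{3}{c|}{$\alpha=0.05$}&\multicolumn{3}{c}{$\alpha=0.01$}\\
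$k$&Sharp&Separate&Projection&Sharp&Separate&Projection\\
\hline
1&1.96&1.96&1.96&2.58&2.58&2.58\\
2&2.06&2.35&2.45&2.70&2.94&3.03\\
3&2.33&2.62&2.80&2.96&3.19&3.37\\
4&2.55&2.83&3.08&3.17&3.39&3.64\\
\hline
\end{tabular}
\end{center}

If the Normal value $1.96$ is kept for a difference, the worst-case error is $\alpha_2(1.96)\approx0.062$.

Simultaneous intervals for all pairwise differences follow from the Bonferroni inequality. For ten scholars, the number compared by Baccini \emph{et al.} (2012), the equation $\alpha_2(c)=0.05/45$ gives $c\approx3.40$. Their large-sample \v Sid\'ak value is $3.25$.

As an example that can be checked by hand, let two scholars have $99$ papers each, with counts $i$ and $\lfloor i/2\rfloor$ respectively, $i=1,\ldots,99$. Then $\hH_1=50$ and $\hH_2=33$. In the relevant range,
\[
d_1(j)=\max\{0,2j-101,97-2j\},\qquad d_2(j)=\max\{0,3j-101,96-3j\}.
\]
The constraint of Corollary \ref{cor:two} is $d_1^2+d_2^2\le106$, and the interval for $h_1-h_2$ is $[9,24]$. The continuity corrections are not negligible at this size: without them and without rounding, the half-length would be $6.2$ instead of $7.5$.

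\appendix
\section{Appendix}

We use five known facts. In the first three, $N$ is the sum of $n$ independent Bernoulli variables, not necessarily identically distributed.
\begin{itemize}
\item[(F1)] The conditional law of the Bernoulli vector given $N=x$ is stochastically increasing in $x$ (Efron, 1965). Hence these laws have a coordinatewise increasing coupling (Strassen, 1965).
\item[(F2)] The probabilities $p_x=P(N=x)$ satisfy Newton's inequalities $p_x^2\ge(1+\frac1x)(1+\frac1{n-x})p_{x-1}p_{x+1}$ for $0<x<n$.
\item[(F3)] If $E[N]$ is an integer, it is a median of $N$ (Jogdeo and Samuels, 1968). By monotonicity in the success probabilities, $P(N\ge\lfloor E[N]\rfloor)$ and $P(N\le\lceil E[N]\rceil)$ are always at least $1/2$.
\item[(F4)] If $\gamma(A)\ge\Phi(u)$ and $r\ge0$, then $\gamma(A+\B(0,r))\ge\Phi(u+r)$. This is the Gaussian isoperimetric inequality of Sudakov and Tsirelson and of Borell (1975).
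\item[(F5)] The median of a convex function of a Gaussian vector does not exceed its mean (Kwapie\'n, 1994).
\end{itemize}

\subsection{Proof of Theorem \ref{thm:coupling}}

\emph{Step 1: the Normal variable.} Since $m(h)\ge h$ and $m(h+1)<h+1$, breaking ties at $h$ at random gives events $E_i$ such that
\[
\{X_i>h\}\subset E_i\subset\{X_i\ge h\},\qquad \mu=\sum_iP(E_i)\in[h,h+1],
\]
the pairs $(X_i,I_{E_i})$ being independent. Let $F$ be the distribution function of $N=\sum_iI_{E_i}$, and realize $N$ as $F^{-1}(T)$ with $T$ uniform on $(0,1)$. Put
\[
\Omega=\{\varepsilon/2<T<1-\varepsilon/2\},\qquad \Psi(z)=F^{-1}\big(\varepsilon/2+(1-\varepsilon)\Phi(z)\big).
\]
On $\Omega$ define $Z$ by $T=\varepsilon/2+(1-\varepsilon)\Phi(Z)$. Given $\Omega$, the variable $Z$ is standard Normal and $N=\Psi(Z)$. By (F3),
\begin{equation}\label{eq:centre}
\Psi(z)\ge h\ \text{ for }z>0,\qquad \Psi(z)\le h+1\ \text{ for }z<0.
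\end{equation}

For either tail of $N$ at a point $x$, the Chernoff bound has exponent
$x\log(x/\mu)-x+\mu\ge(\sqrt x-\sqrt\mu)^2$. Hence, on $\Omega$,
\[
(\sqrt\mu-\lambda)_+^2\le N\le(\sqrt\mu+\lambda)^2.
\]
Since $C(j)\ge N$ for $j\le h$, we have $\hH\ge\min(h,N)$. Therefore $\sqrt\mu\le(\hH+1)^{1/2}+\lambda$ on $\Omega$. It follows that the constant
\[
\sigma^2=V\big((\sqrt\mu+\lambda)^2\big)
\]
is at most $\hs^2$ on $\Omega$, and it suffices to prove \eqref{eq:coupling} with $\sigma$ in place of $\hs$.

\emph{Step 2: a Lipschitz bound.} We show that
\begin{equation}\label{eq:lip}
|\Psi(z)-\Psi(z')|\le1+\sigma|z-z'|.
\end{equation}
This is a discrete one-dimensional analogue of the contraction theorem of Caffarelli (2000). For related estimates on binomial cutpoints, see Carter and Pollard (2004).

Let $p_x=P(N=x\mid\Omega)$. The support of $p$ is an interval of integers. Up to a common factor, conditioning on $\Omega$ leaves the interior probabilities unchanged and can only lower the two extreme ones. By (F2) and $\log(1+1/x)\ge1/(x+\frac12)$, every interior point $x$ satisfies
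\[
\log\frac{p_x^2}{p_{x-1}p_{x+1}}\ge\frac1{x+\frac12}+\frac1{n-x+\frac12}\ge\frac1{V(x+\frac12)}\ge\frac1{\sigma^2}.
\]
Fix an interior point $x$, let $u=\Phi^{-1}(\sum_{j<x}p_j)$, and for $j\in\mathbb Z$ put
\[
\pi_j=\int_u^{u+1/\sigma}\phi\Big(y+\frac{j-x}\sigma\Big)\,dy
=e^{-(j-x)^2/(2\sigma^2)}\int_u^{u+1/\sigma}\phi(y)\,e^{-y(j-x)/\sigma}\,dy.
\]
The last integral is log-convex in $j$, so $p_j/\pi_j$ is log-concave on the support of $p$. Both sequences sum to $1$, and $\sum_{j<x}p_j=\sum_{j<x}\pi_j$. Thus $p_j\ge\pi_j$ for some $j<x$. If $p_x<\pi_x$, then also $p_l>\pi_l$ for some $l>x$, which contradicts log-concavity. Hence $p_x\ge\pi_x$. This says that the interval on which $\Psi=x$, whose left endpoint is $u$, has length at least $1/\sigma$. Since $\Psi$ has unit jumps, \eqref{eq:lip} follows.

\emph{Step 3: a monotone family of samples.} By (F1), there are nested random sets $R_x\subset\{1,\ldots,n\}$ such that $R_x$ has the law of $\{i:E_i\text{ occurs}\}$ given $N=x$. Let $X_i^+$ and $X_i^-$ have the laws of $X_i$ given $E_i$ and given its complement; when the conditioning event is null, use the constant $h$. Then $X_i^-\le h\le X_i^+$. Take these $2n$ variables, the family $(R_x)$ and $T$ to be mutually independent.

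The sample which uses $X_i^+$ for $i\in R_N$ and $X_i^-$ otherwise has the law of $(X_1,\ldots,X_n)$, and we take it as the data. Let $C(j;z)$ be the counts for the sample built in the same way from $R_{\Psi(z)}$. Then $C(j)=C(j;Z)$ on $\Omega$. The function $C(j;z)$ is nondecreasing in $z$ and nonincreasing in $j$, and \eqref{eq:lip} gives
\begin{equation}\label{eq:lipC}
|C(j;z)-C(j;z')|\le1+\sigma|z-z'|.
\end{equation}
Define
\[
\zeta_j=\begin{cases}\inf\{z:C(j;z)\ge j\},&j\le h,\\ \inf\{z:C(j;z)>j\},&j>h.\end{cases}
\]
This sequence is nondecreasing and independent of $T$, with $\zeta_0=-\infty$ and $\zeta_{n+1}=\infty$. From $C(h+1;z)\le\Psi(z)\le C(h;z)$ and \eqref{eq:centre} we get $\zeta_h\le0\le\zeta_{h+1}$. Finally, $C(j;z)\le j$ for $z<\zeta_j$ and $C(j;z)\ge j$ for $z>\zeta_j$. Together with \eqref{eq:lipC}, this gives \eqref{eq:coupling}. \qed

\subsection{Proof of Theorem \ref{thm:orthant}}

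For $r>c$ put $\omega=\omega(r)=\arcsin(c/r)$. On a circle of radius $r$, a rotation by at most $2\omega$ moves a point by at most $2c$. A rotation of a coordinate plane through an angle that depends only on the radius in that plane preserves $\gamma$.

\emph{The cases $k\le2$.} The case $k=1$ is immediate. For $k=2$, both sets avoid $\B(0,c)$, so consider a centred circle of radius $r>c$. Each of $A$ and $B$ meets it within an arc of angle $3\pi/2-2\omega$. If both intersections are nonempty, their open angular $\omega$-neighbourhoods are disjoint, and so their total angle is at most $2\pi-4\omega$. In either case the total angle is at most
\[
(3\pi/2-2\omega)+(\pi/2-2\omega)_+.
\]
This is the total angle of $\{|x_-|>c\}$ and $(c,\infty)^2$ on the same circle. Integrating over $r$ proves the claim.

\emph{Reduction for $k\ge3$.} Put $b=(c^2+3.11)^{1/2}$ and $\eta=b-c$, so that $c\eta\le1.555$. We first check that
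\begin{equation}\label{eq:num}
G(b)+G(2c-b)\le\alpha_k(c).
\end{equation}
Using $G(b)\le\phi(b)/b$ and $\phi(c-s)\le\phi(c)e^{cs}$, we get
\[
\frac{G(b)+G(c-\eta)-G(c)}{\phi(c)}\le\frac{e^{-1.555}}b+\eta\,\frac{e^{1.555}-1}{1.555}.
\]
The right side decreases in $c$ and is less than $1.511$ at $c=2.3$. On the other hand, retaining three coordinates of $\mathbf Z$ gives
\[
\alpha_k(c)\ge G(c)+\Big(\frac{3\sqrt{2\pi}}8+\frac c4\Big)\phi(c)\ge G(c)+1.514\,\phi(c).
\]
This proves \eqref{eq:num}.

Replacing $(A,B)$ by $(-B,-A)$ if necessary, assume $\gamma(A)\le\gamma(B)$. The set $A^*=A+\B(0,2c)$ is increasing and disjoint from $B$. Write $\gamma(A)=G(u)$. By (F4), $\gamma(B)\le G(2c-u)$, and therefore $u\ge c$. The function $G(u)+G(2c-u)$ increases for $u\ge c$. So \eqref{eq:num} settles the case $u\le b$. It also settles the case in which $u>b$ and $\gamma(B)\le G(2c-b)$. Since $G(x)e^{x^2/2}$ is decreasing, we may now assume that
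\begin{equation}\label{eq:small}
\gamma(A)<G(b)\le e^{-1.555}G(c)<0.212\,G(c),\qquad \gamma(A^*)<\Phi(2c-b).
\end{equation}
We shall prove that
\begin{align}
\gamma(A\cap\{x_1>c\})-G(c)^k&\le\gamma\big(A^*\cap\{x_1>-c,\ \min_ix_i<-c\}\big),\label{eq:part1}\\
\gamma(A\cap\{x_1<c\})&\le\gamma\big(A^*\cap\{x_1<-c\}\big).\label{eq:part2}
\end{align}
The two sets on the right are disjoint subsets of $\{|x_-|>c\}\setminus B$. Adding the two inequalities therefore proves the theorem.

\emph{Proof of \eqref{eq:part1}.} Up to a null set, $(A\cap\{x_1>c\})\setminus(c,\infty)^k$ is the disjoint union of
\[
A_i=A\cap\{x_1>c,\ldots,x_{i-1}>c,\ x_i<c\},\qquad i=2,\ldots,k.
\]
For $x\in A_i$ write $(x_1,x_i)=r(\cos\vartheta,\sin\vartheta)$. Then $r>c$ and
\[
-\pi/2+\omega<\vartheta<\min(\omega,\pi/2-\omega).
\]
Decrease $\vartheta$ by $\min(2\omega,\pi/2)$ and leave the other coordinates fixed. The new angle lies in $(-\pi/2-\omega,-\omega)$ if $\omega\le\pi/4$, and in $(-\pi+\omega,-\omega)$ if $\omega>\pi/4$. In both cases the new point $y$ satisfies $y_1>-c$ and $y_i<-c$. It belongs to $A^*$, and $y_l>c$ for $1<l<i$. Thus the images of the sets $A_i$ are disjoint. Each map preserves $\gamma$, so \eqref{eq:part1} follows.

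\emph{Proof of \eqref{eq:part2}.} We symmetrize in the last $k-1$ coordinates, as in Ehrhard (1983). Let $G(v(s))$ and $G(v^*(s))$ be the $(k-1)$-dimensional Gaussian measures of the sections of $A$ and $A^*$ at $x_1=s$. Define the plane sets
\[
D=\{(s,y):y>v(s)\},\qquad D^*=\{(s,y):y>v^*(s)\}.
\]
They are increasing, and they have the same measures as $A$ and $A^*$ on every event determined by $x_1$. By (F4), $v^*(t)\le v(s)-(4c^2-(s-t)^2)^{1/2}$ whenever $|s-t|\le2c$. Hence $D+\B(0,2c)\subset D^*$.

Let $p\in D$ with $p_1<c$. Then $p_2>0$, since otherwise $\gamma(D)\ge G(c)/2$, contrary to \eqref{eq:small}. We also have $|p|^2>c^2+1.11$. Otherwise the mean distance from $p$ to a standard Gaussian point of the plane would be at most $(|p|^2+2)^{1/2}\le b$. Then (F5) would give $\gamma(\B(p,b))\ge1/2$, and (F4) would give
\[
\gamma(D^*)\ge\gamma(\B(p,2c))\ge\Phi(2c-b),
\]
again contrary to \eqref{eq:small}. So $p$ has polar coordinates $r>(c^2+1.11)^{1/2}$ and $\vartheta\in(\pi/2-\omega,\pi)$.

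Suppose that $\vartheta+2\omega<\pi$ for every such $p$. Then the rotation by $2\omega(r)$ maps $D\cap\{x_1<c\}$ into $D^*\cap\{x_1<-c\}$, and \eqref{eq:part2} holds.

Otherwise some such $p$ lies within $2c$ of $(-r,0)$. Then $D^*$ contains $[-r,\infty)\times[0,\infty)$, and
\[
\gamma(D^*\cap\{x_1<-c\})\ge\frac{G(c)-G(r)}2\ge\frac{1-e^{-0.555}}2\,G(c)>0.212\,G(c)>\gamma(A).
\]
So \eqref{eq:part2} holds in this case too. \qed

\subsection{Proof of Theorem \ref{thm:curve}}

(i) We condition on $|\mathbf Z|=r$, as in the tube method originating with Hotelling (1939). Both events are empty if $r\le c$. Otherwise let $s=(r^2-c^2)^{1/2}$. The curve contains points $su$ and $su'$, where $u\ge0$ and $u'\le0$ are unit vectors; hence $\langle u,u'\rangle\le0$. For $|z|=r$, the inequality $|z-su|\le c$ is equivalent to $\langle z,u\rangle\ge s$. So the conditional probability of $\dist(\mathbf Z,\Gamma)\le c$ is at least that of
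\[
\max(\langle\mathbf Z,u\rangle,\langle\mathbf Z,u'\rangle)\ge s.
\]
Condition further on the length of the projection of $\mathbf Z$ on a plane containing $u$ and $u'$. The event becomes a union of two equal arcs centred at $u$ and $u'$, and its probability is nondecreasing in the angle between them. This angle is at least $\pi/2$. For the angle $\pi/2$, the event has the probability of $\max(Z_1,Z_2)\ge s$, that is, of $W_k\le c^2$.

(ii) By approximation we may take the covariance matrix to be nonsingular. Dividing the coordinates by their standard deviations preserves monotone curves and does not decrease distances. So assume unit variances and correlation $\rho\in[0,1)$, and put
\[
\|x\|^2=\frac{x_1^2+x_2^2-2\rho x_1x_2}{1-\rho^2}.
\]
Then $\|x\|\ge\max(|x_1|,|x_2|)$ always, and $\|x\|\ge|x|$ when $x_1x_2\le0$. It follows that $\dist(z,\Gamma)\le c$ whenever $\|y-z\|\le c$ for some $y\in\Gamma$. Indeed, if the coordinates of $y-z$ have the same sign, we can slide $y$ along $\Gamma$ so that both shrink, until one vanishes.

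Suppose first that $\Gamma=-\Gamma$. The argument of (i), in coordinates orthonormal for $\|\cdot\|$ and with $u'=-u$, gives $P(\dist(\mathbf Z',\Gamma)>c)\le2G(c)$.

In general, put $\Gamma_1=g([0,\infty))$ and $\Gamma_2=-g((-\infty,0])$. Both lie in the positive quadrant. Let $e_i(z)$ be the indicator of $\dist(z,\Gamma_i)>c$. The corresponding indicators for $\Gamma$ and for the symmetric monotone curve $\Gamma_i\cup(-\Gamma_i)$ are $e_1(z)e_2(-z)$ and $e_i(z)e_i(-z)$. We have
\begin{multline*}
e_1(z)e_2(-z)+e_1(-z)e_2(z)\\
=e_1(z)e_1(-z)+e_2(z)e_2(-z)+\big(e_1(z)-e_2(z)\big)\big(e_2(-z)-e_1(-z)\big).
\end{multline*}
The last product is at most $1$, and it vanishes outside
$K=\{z:|z|>c,\ |z_+|\le c,\ |z_-|\le c\}$. Taking expectations,
\[
P(\dist(\mathbf Z',\Gamma)>c)\le2G(c)+\tfrac12P(\mathbf Z'\in K).
\]
On $K$ we have $z_1z_2<0$, so the density of $\mathbf Z'$ is at most $(2\pi)^{-1}\tau^{1/2}e^{-\tau|z|^2/2}$, where $\tau=(1-\rho^2)^{-1}\ge1$. Since $|z|\ge1$, this is at most the standard Gaussian density. Finally,
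\[
\tfrac12\gamma(K)=\big(\tfrac12-G(c)\big)^2-\tfrac14\big(1-e^{-c^2/2}\big)=\alpha_2(c)-2G(c).
\]
This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:main}}

Apply Theorem \ref{thm:coupling} independently to each scholar. Condition on $\bigcap_a\Omega_a$, which has probability $(1-\varepsilon)^k$, and on all the sequences $(\zeta_{a,j})_j$. The vector $\mathbf Z$ is then standard Gaussian.

Put $q_a(0)=h_a$. For $z\ne0$, let $q_a(z)$ be the index $j$ with $\zeta_{a,j}\le z<\zeta_{a,j+1}$. Each $q_a$ is nondecreasing, and \eqref{eq:cell} gives
\begin{equation}\label{eq:q}
d_a(q_a(z))\le\hs_a|Z_a-z|,\qquad z\in\R.
\end{equation}
Let $\tilde f(z)=f(q_1(z_1),\ldots,q_k(z_k))$, so that $\tilde f(0)=f(\mathbf h)$. By \eqref{eq:q}, the interval $J_f(c)$ contains all values of $\tilde f$ on $\B(\mathbf Z,c)$. After reversing some of the axes, we may assume that $\tilde f$ is nondecreasing in every argument. If $f(\mathbf h)\notin J_f(c)$, then $\mathbf Z$ belongs to one of the sets
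\[
A=\{x:\tilde f>\tilde f(0)\text{ on }\B(x,c)\},\qquad B=\{x:\tilde f<\tilde f(0)\text{ on }\B(x,c)\}.
\]
The set $A$ is increasing and $B$ is decreasing. Balls of radius $c$ centred in $A$ and in $B$ are disjoint, so their centres are more than $2c$ apart. If $|x_+|\le c$, then $\B(x,c)$ contains the point $x-x_+\le0$, and so $x\notin A$. Likewise $|x_-|\le c$ implies $x\notin B$. Theorem \ref{thm:orthant} now gives the result. \qed

\subsection{Proof of Theorem \ref{thm:hom}}

Condition as in the previous proof, and let $h$ be the common index. Consider the boxes
\[
S_j=\R^k\cap\prod_a[\zeta_{a,j},\zeta_{a,j+1}],\qquad j\in\N.
\]
By \eqref{eq:cell}, $\Lambda\le\dist(\mathbf Z,\bigcup_jS_j)^2$. The box $S_h$ contains the origin. As long as the upper corner of $S_j$ is finite, it is the lower corner of $S_{j+1}$. Join the origin to the successive finite upper corners, for $j\ge h$, by segments. The first box whose upper corner is not finite contains a ray in a positive coordinate direction that continues this path. Proceeding in the same way downwards, we obtain a monotone curve inside $\bigcup_jS_j$. Now apply Theorem \ref{thm:curve}(i). \qed

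\subsection{Proof of Corollary \ref{cor:med}}

Fix a sample, with median $\mu_0$. In the proof of Theorem \ref{thm:coupling}, take $\lambda=\infty$ and choose $\{X_i>\mu_0\}\subset E_i\subset\{X_i\ge\mu_0\}$ with $\sum_iP(E_i)=n/2$. This gives samples indexed by $z$ and nondecreasing in $z$. Those indexed by $z$ and $z'$ differ in at most $1+\hs|z-z'|$ observations.

Let $I(z)$ be the set of $t$ such that, in the sample indexed by $z$, at most $\lceil n/2\rceil$ observations lie strictly on each side of $t$. It is a nonempty closed interval whose endpoints are nondecreasing in $z$. Put $q(0)=\mu_0$, and for $z\ne0$ let $q(z)$ be the point of $I(z)$ nearest to $\mu_0$.

By (F3), at most $\lceil n/2\rceil$ observations lie below $\mu_0$ when $z>0$, and at most $\lceil n/2\rceil$ lie above it when $z<0$. Hence $q(z)\ge\mu_0$ for $z>0$ and $q(z)\le\mu_0$ for $z<0$, so $q$ is nondecreasing. Inequality \eqref{eq:q} holds for $z\ne0$ by the definition of $I(z)$. It holds for $z=0$ by letting $z\to0$ in the two one-sided bounds just stated. The proof of Theorem \ref{thm:main} now applies. \qed

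\subsection{A local expansion}

The remaining proofs use the following observation. As in Pratelli \emph{et al.} (2012), add to the count of each paper an independent variable $U_i$, uniform on $(0,1)$. For real $t$ put $C(t)=\#\{i:X_i+U_i>t\}$ and $m(t)=E[C(t)]$. At integers this agrees with Section 2. The function $m$ is continuous, and $m(\theta)=\theta$ has a unique root $\theta\in[h,h+1)$.

Along any sequence of models and of numbers $\sigma\to\infty$, put
\[
x(t)=\frac{t-m(t)}\sigma,\qquad \xi=\frac{C(\theta)-\theta}\sigma.
\]
The map $x$ is an increasing homeomorphism of $\R$. For every $L>0$,
\begin{equation}\label{eq:local}
\sup_{|x(t)|\le L}\left|\frac{C(t)-t}\sigma-\xi+x(t)\right|\overset{P}{\longrightarrow}0.
\end{equation}
Indeed, for each $t$ the expression inside the bars is centred, with variance at most $|m(t)-m(\theta)|/\sigma^2\le L/\sigma$. Uniformity follows by using a finite grid of values of $x(t)$ and the monotonicity of $C(t)-t$.

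Suppose in addition that, for every scholar, $\xi$ is tight, $\hs/\sigma\to1$ in probability, and $x(j+1)-x(j)\to0$ uniformly over the cells $[j,j+1]$ that meet $\{|x|\le L\}$, for each $L$. Then $d(j)/\hs=|\xi-x(j)|+o_P(1)$ uniformly on bounded ranges of $x(j)$. By monotonicity, points outside a sufficiently large range do not satisfy $Q\le c^2$, with probability close to one. Hence
\begin{equation}\label{eq:ball}
\{(x_a(t_a))_a:Q(t)\le c^2\}\text{ is within Hausdorff distance }o_P(1)\text{ of }\B(\boldsymbol\xi,c),
\end{equation}
where $\boldsymbol\xi=(\xi_1,\ldots,\xi_k)$.

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $r\to\infty$ through the integers, and put $h=r^4$, $n=2h$ and $\sigma^2=n/4$. Consider three laws whose values $nP(X\ge j)$, for $1\le j\le n$, are
\[
m^0(j)=h,\qquad m^-(j)=h+r\min\{(h-j)_+,r^2\},\qquad m^+(j)=h-r\min\{(j-h)_+,r^2\}.
\]
Each has theoretical index $h=\theta$. For each, $\xi$ is asymptotically standard Normal and $\hH/h\to1$ in probability, so $\hs/\sigma\to1$ for every $\lambda$. On bounded ranges of $x=x(j)$, the increments of $x$ are at most $(r+1)/\sigma\to0$, and
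\[
\frac{j-h}\sigma=\begin{cases}x&\text{for }m^0,\\ x_+-x_-/(r+1)&\text{for }m^-,\\ x_+/(r+1)-x_-&\text{for }m^+.\end{cases}
\]

Give scholar $a$ the law $m^-$ if $w_a>0$ and the law $m^+$ if $w_a<0$. With $y_a=\operatorname{sign}(w_a)\,x_a(t_a)$,
\[
\frac{f(t)-f(\mathbf h)}\sigma=\sum_a|w_a|\Big((y_a)_+-\frac{(y_a)_-}{r+1}\Big).
\]
If $|z_+|>c$, this is positive on a neighbourhood of $\B(z,c)$ for large $r$. If all $z_a<-c$, it is negative on such a neighbourhood. These two disjoint open sets of centres $z$ have total Gaussian measure $\alpha_k(c)$, and \eqref{eq:ball} proves the first claim.

For the second claim, give the scholars the laws $m^+,m^-,m^0,\ldots,m^0$. On bounded sets, the points $(x_a(j))_a$, $j\in\N$, converge to the union of the positive first half-axis and the negative second half-axis. Thus $\Lambda$ converges in distribution to the squared distance from $\mathbf Z$ to this union. That is $|\mathbf Z|^2-\max(0,Z_1,-Z_2)^2$, which has the law of $W_k$. \qed

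\subsection{Proof of Theorem \ref{thm:length}}

Fix a scholar and take $\sigma=\sqrt h$. We have $h\to\infty$ and $h/n\to0$, and $\xi$ is tight. By \eqref{eq:reg}, for each $L$,
\[
h+1>m(h+1)\ge(L+o(1))\sqrt h\,n\psi(h).
\]
Hence $n\psi(h)=o(\sqrt h)$. It follows that $s\to\infty$ and $0\le m(h)-h<1+n\psi(h)=o(\sigma)$. Since $s\le\sqrt h$, condition \eqref{eq:reg} also gives
\[
x(j)=\frac{j-h}s+o(1)\qquad\text{uniformly for }|j-h|\le Ls.
\]
The sequence $C(j)-j$ changes sign between $\hH$ and $\hH+1$, so \eqref{eq:local} yields $(\hH-h)/s=\xi+o_P(1)$. As $\lambda^2=o(h)$, it follows that $\hs/\sigma\to1$ in probability. By \eqref{eq:ball}, the set of vectors $((t_a-\hH_a)/s_a)_a$ with $Q(t)\le c^2$ converges to $\B(0,c)$. Maximizing and minimizing a linear form over this ball gives the result. \qed

\subsection{Proof of Theorem \ref{thm:joint}}

Take $\sigma_a^2=V_a(h_a)$, which lies between $h_a/4$ and $h_a$. Then
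\[
\operatorname{Var}[C_a(\theta_a)]\le\theta_a(1-\theta_a/n_a)\le\sigma_a^2+1.
\]
A joint paper contributes to $\xi_1$ and $\xi_2$ two increasing functions of the same variable $X_i+U_i$. So $\operatorname{Cov}[\xi_1,\xi_2]\ge0$. By the Lindeberg theorem, after passing to a subsequence, $\boldsymbol\xi$ converges in distribution to a vector $\mathbf Z'$ as in Theorem \ref{thm:curve}(ii). Moreover $\hH_a\ge\min(h_a,C_a(\theta_a))=h_a(1-o_P(1))$, and the concavity of $V_a$ gives $\hs_a\ge(1-o_P(1))\sigma_a$.

Consider the polygonal line through the points $(h_1+j,h_2+j)$, $j\in\mathbb Z$, with the extra vertex $(\theta_1,\theta_2)$ between $j=0$ and $j=1$. Its image $\Gamma$ under $t\mapsto(x_1(t_1),x_2(t_2))$ is a monotone curve. For each point $t$ of the line there is a $j$ such that $t_a\in[h_a+j,h_a+j+1]$ for both scholars. On bounded parts of $\Gamma$ we eventually have $h_a+j\ge0$, and then \eqref{eq:d} gives
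\[
d_a(h_a+j)\le|C_a(t_a)-t_a|,\qquad a=1,2.
\]

Fix $\delta>0$ with $c-2\delta\ge1$. By \eqref{eq:local} and tightness, outside an event of vanishing probability, $\dist(\boldsymbol\xi,\Gamma)\le c-\delta$ implies $Q(h_1+j,h_2+j)\le c^2$ for some $j$. This in turn implies $h_1-h_2\in J_f(c)$. The curve $\Gamma$ varies along the sequence, but all the functions $\dist(\cdot,\Gamma)$ are $1$-Lipschitz. Weak convergence and Theorem \ref{thm:curve}(ii) therefore give
\[
\limsup P\big(\dist(\boldsymbol\xi,\Gamma)>c-\delta\big)\le\alpha_2(c-2\delta).
\]
Letting $\delta\to0$ completes the proof. \qed

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Andrews, I. and Mikusheva, A. (2016). A geometric approach to nonlinear econometric models. \emph{Econometrica} \textbf{84}, 1249--1264.

Baccini, A., Barabesi, L., Marcheselli, M. and Pratelli, L. (2012). Statistical inference on the $h$-index with an application to top-scientist performance. \emph{J. Informetrics} \textbf{6}, 721--728. arXiv:1205.4418.

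Beirlant, J. and Einmahl, J.H.J. (2010). Asymptotics for the Hirsch index. \emph{Scand. J. Statist.} \textbf{37}, 355--364.

Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} \textbf{30}, 207--216.

Caffarelli, L.A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} \textbf{214}, 547--563.

Carter, A. and Pollard, D. (2004). Tusn\'ady's inequality revisited. \emph{Ann. Statist.} \textbf{32}, 2731--2741.

Chernozhukov, V., Hansen, C. and Jansson, M. (2009). Finite sample inference for quantile regression models. \emph{J. Econometrics} \textbf{152}, 93--103.

Chung, E. and Romano, J.P. (2013). Exact and asymptotically robust permutation tests. \emph{Ann. Statist.} \textbf{41}, 484--507.

Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} \textbf{36}, 272--279.

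Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} \textbf{53}, 281--301.

Gl\"anzel, W. (2006). On the $h$-index -- a mathematical approach to a new measure of publication activity and citation impact. \emph{Scientometrics} \textbf{67}, 315--321.

Goldman, M. and Kaplan, D.M. (2018). Non-parametric inference on (conditional) quantile differences and interquantile ranges, using $L$-statistics. \emph{Econom. J.} \textbf{21}, 136--169.

Hirsch, J.E. (2005). An index to quantify an individual's scientific research output. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102}, 16569--16572.

Hotelling, H. (1939). Tubes and spheres in $n$-spaces, and a class of statistical problems. \emph{Amer. J. Math.} \textbf{61}, 440--460.

Jogdeo, K. and Samuels, S.M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.} \textbf{39}, 1191--1195.

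Kud\^o, A. (1963). A multivariate analogue of the one-sided test. \emph{Biometrika} \textbf{50}, 403--418.

Kwapie\'n, S. (1994). A remark on the median and the expectation of convex functions of Gaussian vectors. In \emph{Probability in Banach Spaces 9}, 271--272. Birkh\"auser, Boston.

Miller, E. (2024). Likelihood-ratio inference on differences in quantiles. arXiv:2401.10233.

Pratelli, L., Baccini, A., Barabesi, L. and Marcheselli, M. (2012). Statistical analysis of the Hirsch index. \emph{Scand. J. Statist.} \textbf{39}, 681--694. Equation numbers refer to arXiv:1102.2701.

Price, R.M. and Bonett, D.G. (2002). Distribution-free confidence intervals for difference and ratio of medians. \emph{J. Stat. Comput. Simul.} \textbf{72}, 119--124.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} \textbf{36}, 423--439.

Wilks, S.S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. \emph{Ann. Math. Statist.} \textbf{9}, 60--62.

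\endgroup
\end{document}
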